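# Completeness of Baxter's T–Q equation and simplicity of the spectrum for the closed XYZ chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the spectrum of the eight-vertex transfer matrix, with multiplicities, is the set of solutions of an elliptic Wronskian equation. This holds for every length, for the periodic and the three twisted boundary conditions, and for arbitrary inhomogeneities. The crossing parameter need only avoid an explicit set of torsion points. For nonresonant inhomogeneities, including the homogeneous chain, we determine the dimension of every eigenspace. For real couplings the homogeneous transfer matrix has simple joint spectrum, apart from the spin-flip doubling of the odd periodic chain.

## 1. Introduction

The closed XYZ chain of length $N$ has four integrable twists, $K=1,\sigma^x,\sigma^y,\sigma^z$. We call the periodic chain of even length **Case II**, and all the other chains **Case I**.

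**Known results in Case I.** Niccoli and Terras [NT], building on [LNT], obtained the spectrum and eigenvectors by separation of variables. They need a generic crossing parameter and pairwise distinct, nonresonant inhomogeneities, so the homogeneous chain is excluded. They prove completeness of Baxter's T–Q equation only for twisted chains of even length. For odd length they leave it open, and prove completeness of a modified equation with an extra term (see also [CCYSW]). Q-functions and Wronskian relations for odd periodic chains appear in [FM, BM].

**Known results in Case II.** Baxter's derivation of the T–Q equation [B] assumes that an auxiliary matrix is invertible. Zhang [Z] gave numerical evidence for completeness. Jiang, Liu, Miao and Tan [JLMT] conjecture that, for the homogeneous chain with generic crossing parameter, the T–Q equation and one fusion relation give all eigenvalues and nothing else. They check this for $N\le12$ and prove that these conditions are equivalent to a Wronskian equation. They announce a companion paper that will count its solutions with multiplicity and identify them with the spectrum; I have not seen that paper. They leave odd lengths and roots of unity open.

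For rational chains, completeness and simplicity are theorems of Mukhin, Tarasov and Varchenko [MTV]; see also [CLV]. I borrow their idea of identifying the algebra of transfer matrices with the functions on a fibre of a Wronski map.

**What is new.**

1. Completeness, with algebraic multiplicities, for all lengths, twists and inhomogeneities (Theorem 1). Many roots of unity are included.
2. A solution of the odd-length problem of [NT] and a proof of the conjecture of [JLMT] (Theorem 2(a)).
3. The dimensions of the eigenspaces, the structure of the algebra of transfer matrices, and the validity of the spectral equations of [NT] at the homogeneous point (Theorem 2(b)–(d)).
4. Simplicity of the spectrum of the homogeneous chain with real couplings (Corollary 3).

The statements on eigenspaces and simplicity go beyond the result announced in [JLMT] even in its own setting. I do not give closed formulas for eigenvectors, and I do not treat the torsion points excluded by (H) below.

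## 2. Statement of results

### The model

Let $\Lambda=\mathbb Z+\tau\mathbb Z$ with $\operatorname{Im}\tau>0$. Let $\theta_j(u)=\theta_j(u|\tau)$ be the Jacobi functions, normalized so that $\theta=\theta_1$ has zero set $\Lambda$. Fix $\eta\notin\Lambda$ and put
$$h=\eta/2,\qquad e(u)=e^{-\pi i(u+\tau/2)},\qquad f^{[k]}(u)=f(u+kh),\qquad f^\pm=f^{[\pm1]}.$$
Thus $\theta(u+1)=-\theta(u)$ and $\theta(u+\tau)=-e(u)^2\theta(u)$. Define
$$L(u)=\frac{\theta(\eta)}2\Big(\frac{\theta_1(u)}{\theta_1(h)}+\frac{\theta_4(u)}{\theta_4(h)}\sigma^x\!\otimes\sigma^x+\frac{\theta_3(u)}{\theta_3(h)}\sigma^y\!\otimes\sigma^y+\frac{\theta_2(u)}{\theta_2(h)}\sigma^z\!\otimes\sigma^z\Big).$$
With $\Pi$ the flip, and with Pauli matrices acting in either one factor,
$$\begin{gathered}L(h)=\theta(\eta)\Pi,\qquad L(-h)=\theta(\eta)(\Pi-1),\\ L(u+1)=-\sigma^zL(u)\sigma^z,\qquad L(u+\tau)=-e(u)^2\sigma^xL(u)\sigma^x.\end{gathered}\tag{1}$$
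Baxter's matrix $R(u)=L(u+h)$ satisfies the Yang–Baxter equation and $R(u)R(-u)=\theta(\eta+u)\theta(\eta-u)$.

Let $z\in\mathbb C^N$. After shifting $u$, we assume $\sum z_j=0$. On $H=(\mathbb C^2)^{\otimes N}$ put
$$T(u)=\operatorname{tr}_0K_0L_{0N}(u-z_N)\cdots L_{01}(u-z_1),\qquad \phi(u)=\prod_j\theta(u-z_j).$$
The $T(u)$ commute. An *eigenvalue* always means a joint eigenvalue $t(u)$. We use one further known identity [NT, Prop. 2.1]: for $K=1$ and generic $z$,
$$T(z_j+h)T(z_j-h)=\phi(z_j+\eta)\phi(z_j-\eta).\tag{2}$$

Set $\omega_K=0,\,1,\,\tau,\,1+\tau$ for $K=1,\sigma^z,\sigma^x,\sigma^y$ respectively. Our standing hypothesis is
$$k\eta\notin\omega_K+2\Lambda\qquad\text{for all }1\le k\le N\text{ with }k\equiv N \bmod 2.\tag{H}$$
For example, if $K=\sigma^x$ or $\sigma^y$, every real $\eta\notin\mathbb Z$ is allowed.

The three twisted chains are equivalent. Indeed, up to scalars, $\theta_2/\theta,\theta_3/\theta,\theta_4/\theta$ are the unique functions with only simple poles on $\Lambda$ that transform by the three nontrivial characters $\Lambda\to\{\pm1\}$. Passing to the basis $(\omega_K,-1)$ of $\Lambda$ permutes them, and a rotation of all spins compensates for this permutation. So for $K=\sigma^x,\sigma^y$, the operator $T/\phi$ is conjugate to a constant multiple of the $\sigma^z$-twisted one with modulus $-1/\omega_K$ and parameters $(u,\eta,z)/\omega_K$. This preserves (H).

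We therefore take $K\in\{1,\sigma^z\}$ and write $\varepsilon=\det K$.

For $\kappa=\pm1$, let $\Theta_\kappa$ be the $N$-dimensional space of entire functions with
$$f(u+1)=(-1)^Nf(u),\qquad f(u+\tau)=\kappa(-1)^Ne(u)^{2N}f(u).$$
Then $\phi\in\Theta_1$, and by (1) every eigenvalue lies in $\Theta_\varepsilon$.

### Sectors and Q-functions

Put $\Gamma_\alpha=(\sigma^\alpha)^{\otimes N}$ and
$$\mathcal Af(u)=f(u+1),\qquad \mathcal Bf(u)=e(u)^{-N}f(u+\tau).$$

**Case I.** A sector is a sign $s=a$. The $T$-invariant space $H_s=\{\Gamma_z=a\}$ has dimension $2^{N-1}$. Let
$$U_s=\{Q\text{ entire}:\ \mathcal AQ=aQ,\ \mathcal B^2Q=\varepsilon^NQ\}.$$
These are theta functions of degree $N$ for $\mathbb Z+2\tau\mathbb Z$, so $\dim U_s=N$. An *admissible pair* is $(Q,P)=(Q,\mathcal BQ)$ with $0\ne Q\in U_s$. It represents the point $\mathbb CQ$ of $X_s=\mathbb P(U_s)$.

**Case II** ($N=2n$). A sector is a pair of signs $s=(a,b)$. The $T$-invariant space $H_s=\{\Gamma_z=a,\ \Gamma_x=b\}$ has dimension $2^{N-2}$. Let
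$$U_s=\{Q\text{ entire}:\ \mathcal AQ=aQ,\ \mathcal BQ=bQ\}.$$
These are theta functions of degree $n$ for $\Lambda$, so $\dim U_s=n$. An *admissible pair* is a linearly independent pair $(Q,P)$ with
$$P=p+\alpha\,uQ+\beta\,Q',\qquad Q,p\in U_s,\quad \alpha,\beta\in\mathbb C.$$
Let $X_s$ be the set of planes $\mathbb CQ+\mathbb CP$. A plane contained in $U_s$ is called *exceptional*. In Case I no point is exceptional.

In both cases put
$$W(Q,P)=Q^-P^+-\varepsilon Q^+P^-,\qquad V(Q,P)=Q^{[-2]}P^{[2]}-Q^{[2]}P^{[-2]}.$$
We show in §3 that $[W(Q,P)]$ defines a finite morphism $\pi:X_s\to\mathbb P(\Theta_1)$. Let $m_x$ be its local degree at $x$. Let $X_s(z)=\pi^{-1}[\phi]$. Each $x\in X_s(z)$ is represented by a solution of the **Wronskian equation**
$$W(Q,P)=\phi,$$
and with this normalization we set $t_x=V(Q,P)$.

**Theorem 1.** Assume (H). For every $z$ and every sector $s$, the eigenvalues of $T$ on $H_s$, listed with algebraic multiplicity, are the functions $t_x$, $x\in X_s(z)$, with $x$ counted $m_x$ times.

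Call $z$ *nonresonant* if $z_i-z_j\notin\eta+\Lambda$ for all $i,j$, and $z_i-z_j\in\Lambda$ only when $z_i=z_j$. The second condition is only a normalization: by (1), shifting a $z_j$ by a period conjugates $T/\phi$. The homogeneous point $z=0$ is nonresonant.

For $t\in\Theta_\varepsilon$, let $\operatorname{Sol}_s(t)$ be the space of $Q\in U_s$ satisfying Baxter's equation
$$tQ=\phi^+Q^{[-2]}+\varepsilon\,\phi^-Q^{[2]}.\tag{TQ}$$
The fusion condition on $t$ is
$$t_2:=\big(t^+t^--\varepsilon\phi^{[2]}\phi^{[-2]}\big)/\phi\quad\text{is entire.}\tag{F}$$

**Theorem 2.** Assume (H), let $z$ be nonresonant, and let $t\in\Theta_\varepsilon$.

**(a)** In Case I, $t$ is an eigenvalue on $H_s$ if and only if $\operatorname{Sol}_s(t)\ne0$. In Case II, it is one if and only if $\operatorname{Sol}_s(t)\neq0$ and (F) holds.

**(b)** The map $x\mapsto t_x$ is injective on $X_s(z)$. The eigenspace of $t_x$ in $H_s$ has dimension $\dim\operatorname{Sol}_s(t_x)$. This is $1$ unless $x$ is exceptional, in which case it is $2$ and $m_x\ge4$. Different sectors have disjoint spectra, except that the two sectors of an odd periodic chain are isospectral.

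**(c)** Suppose $X_s(z)$ has no exceptional point. Then the algebra $\mathfrak B_s$ generated by the $T(u)|_{H_s}$ is the coordinate ring of the scheme $\pi^{-1}[\phi]$, and $H_s$ is its regular representation. In particular, $\mathfrak B_s$ is maximal commutative. There is an operator $\mathbf Q(u)\in U_s\otimes\mathfrak B_s$ that satisfies (TQ) with $T$ in place of $t$ and has $\det\mathbf Q\not\equiv0$.

**(d)** For a twisted chain, (F) holds if and only if $t$ is an eigenvalue on $H$. For an odd periodic chain, it holds if and only if $t$ or $-t$ is one.

**Corollary 3.** Let $z=0$, $\tau\in i\mathbb R_{>0}$ and $\eta\in\mathbb R\cup i\mathbb R$. Let $K$ be any of the four twists and assume (H). Then $T$ is diagonalizable with simple joint spectrum, except for the odd periodic chain, where every eigenvalue is exactly double. In each sector the Wronskian equation has exactly $\dim H_s$ distinct solutions $x$.

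The proof of Theorem 1 rests on the irreducibility of $X_s$. Once a single eigenvalue comes from $X_s$ for generic $z$, every point of $X_s$ gives an eigenvalue. A degree count then shows that there are no others.

## 3. The Wronski map

For arbitrary functions $Q,P$, with $W=W(Q,P)$ and $V=V(Q,P)$, direct expansion gives
$$\begin{gathered}VQ=W^+Q^{[-2]}+\varepsilon W^-Q^{[2]},\qquad \varepsilon VP=W^+P^{[-2]}+\varepsilon W^-P^{[2]},\\ V^+V^--\varepsilon W^{[2]}W^{[-2]}=W\cdot\big(Q^{[-3]}P^{[3]}-\varepsilon Q^{[3]}P^{[-3]}\big).\end{gathered}\tag{3}$$
So for $x\in X_s(z)$, the pair $(t_x,Q)$ satisfies (TQ) and (F).

**Lemma 4.** For an admissible pair, $W\in\Theta_1$, $V\in\Theta_\varepsilon$ and $W\ne0$.

*Proof.* For any $f,g$ we have
$$W(f,g)(u+1)=W(\mathcal Af,\mathcal Ag)(u),\qquad W(f,g)(u+\tau)=e(u)^{2N}W(\mathcal Bf,\mathcal Bg)(u),\tag{4}$$
and likewise for $V$.

*Case I.* Here $(\mathcal AQ,\mathcal AP)=(aQ,(-1)^NaP)$ and $(\mathcal BQ,\mathcal BP)=(P,\varepsilon^NQ)$. Also $W(P,Q)=-\varepsilon W(Q,P)$, $V(P,Q)=-V(Q,P)$ and $-\varepsilon^{N+1}=(-1)^N$. This gives the multipliers.

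Suppose $W=0$. Then $f=P/Q$ satisfies
$$f(u+\eta)=\varepsilon f(u),\qquad f(u+1)=(-1)^Nf(u),\qquad f(u+\tau)=\varepsilon^N/f(u).$$
In Case I the first two equations prevent $f$ from being constant. As $f$ is $2\Lambda$-periodic, it has poles. Its pole set is $\eta$-invariant and meets at most $N$ classes modulo $\Lambda$. Hence $\eta$ has finite order $k\le N$ in $\mathbb C/\Lambda$, say $k\eta=p+q\tau$.

The identity $\varepsilon^kf(u)=f(u+p+q\tau)$ forces $q$ to be even, since otherwise $f^2$ would be constant. It then gives $\varepsilon^k=(-1)^{Np}$. By minimality of $k$, the integers $k,p$ are not both even. There are three possibilities:

- If $\varepsilon=1$ and $N$ is odd, then $p$ is even and $k$ is odd.
- If $\varepsilon=-1$ and $N$ is even, then $k$ is even and $p$ is odd.
- If $\varepsilon=-1$ and $N$ is odd, then $k$ and $p$ are odd.

Each contradicts (H).

*Case II.* For $q\in U_s$,
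$$(\mathcal A-a)(uq)=aq,\quad(\mathcal B-b)(uq)=b\tau q,\quad(\mathcal A-a)q'=0,\quad(\mathcal B-b)q'=-\pi iNb\,q.\tag{5}$$
Thus $(\mathcal A-a)P$ and $(\mathcal B-b)P$ lie in $\mathbb CQ$, which gives the multipliers.

Suppose $W=0$. Then $f=P/Q$ is $\eta$-periodic and $f'$ is elliptic. The poles of $f$ meet at most $n$ classes modulo $\Lambda$, while (H) says that $\eta$ has order greater than $n$. So $f$ is entire, hence linear, hence constant. This contradicts independence. ∎

**Proposition 5.** $X_s$ is an irreducible normal projective variety of dimension $N-1$, smooth away from the exceptional points. The map $\pi$ is finite of degree $\dim H_s$. At an exceptional point, $m_x\ge4$.

*Proof.* In Case I, $\pi:\mathbb P^{N-1}\to\mathbb P^{N-1}$ is given by quadrics without a common zero. So it is finite of degree $2^{N-1}$.

In Case II write $U=U_s$. By (5), the sum $\widehat U=U+uU+U'$ is direct. On $\mathbb P(U)$ consider the bundle $E$ with fibre $(U+\mathbb C\,uQ+\mathbb CQ')/\mathbb CQ$ at $\mathbb CQ$. Then
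$$E\cong\big(U\otimes\mathcal O/\mathcal O(-1)\big)\oplus\mathcal O(-1)^{\oplus2}.$$
Its bundle of lines $\widehat X=\mathbb P(E)$ is smooth and irreducible of dimension $2n-1$. The natural map $\nu:\widehat X\to\operatorname{Gr}(2,\widehat U)$ has image $X_s$, which we give the reduced structure. It is an isomorphism over the nonexceptional planes, since there $\mathbb CQ=x\cap U$.

*Degree.* $W$ is linear in $Q\wedge P$ and never zero. So $\pi^*\mathcal O(1)$ is the ample Plücker bundle and $\pi$ is finite. On $\widehat X$, the line $\mathbb C\,Q\wedge P$ is the tautological line of $\mathbb P(E(-1))$. Hence $\deg\pi$ is the top Segre class of $E(-1)$.

With $y$ the hyperplane class, $c(E(-1))=(1-y)^n(1-2y)$. Therefore
$$\deg\pi=\operatorname*{Res}_{y=0}\frac{dy}{y^n(1-y)^n(1-2y)}.$$
This form is invariant under $y\mapsto1-y$, is regular at infinity, and has residue $-4^n/2$ at $y=1/2$. So $\deg\pi=4^{n-1}=2^{N-2}$.

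*Local model at an exceptional plane $x$.* Choose a holomorphically varying basis $q_1,q_2$ of the planes in $\operatorname{Gr}(2,U)$ near $x$. Near the curve $C=\nu^{-1}(x)\cong\mathbb P^1$, the functions $Q,p$ span such a plane. Write $Q=\xi_1q_1+\xi_2q_2$ and normalize $Q\wedge p=q_1\wedge q_2$. The remaining freedom is
$$(\xi_1,\xi_2,\alpha,\beta)\sim(\lambda\xi_1,\lambda\xi_2,\lambda^{-2}\alpha,\lambda^{-2}\beta).\tag{6}$$
Thus near $C$, the manifold $\widehat X$ is the product of an open set of $\operatorname{Gr}(2,U)$ with the total space of $\mathcal O_{\mathbb P^1}(-2)^{\oplus2}$. Moreover,
$$Q\wedge P=q_1\wedge q_2+\sum_{i,j}\xi_i\xi_j\,(\alpha\,q_i\wedge uq_j+\beta\,q_i\wedge q_j').$$
The eight bivectors in the sum are independent modulo $\wedge^2U$. So near $x$, the variety $X_s$ is the product of that open set with the cone whose coordinates are $\alpha\xi_i\xi_j,\ \beta\xi_i\xi_j$.

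These six monomials generate the invariants of the torus action (6), so the cone is normal and Cohen–Macaulay. It is the cone over $\mathbb P^1\times\mathbb P^1$ embedded by $\mathcal O(2,1)$, so its vertex has multiplicity $4$. The local degree of a finite map to a smooth space of the same dimension is at least the multiplicity. Hence $m_x\ge4$. ∎

## 4. Solutions of Baxter's equation

In this section $z$ is nonresonant. Let $\mathcal E$ be the space of entire functions killed by a power of $\mathcal A^2-1$ and by a power of $\mathcal B^2-\varepsilon^N$. It contains the spaces $U_s$ of all sectors and, in Case II, the spaces $\widehat U$.

**Lemma 6.** Let $\kappa=\pm1$. Suppose $f,g\in\mathcal E$ solve (TQ) with coefficients $t$ and $\kappa t$ respectively. Then
$$G=(f^-g^+-\kappa f^+g^-)/\phi$$
is constant, and it is zero if $\kappa\ne\varepsilon$.

*Proof.* Eliminating $t$ gives $G(u+\eta)=\varepsilon\kappa\,G(u)$. No two zeros of $\phi$ differ by $\eta$, so $G$ is entire.

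As in (4), $G$ is killed by all sufficiently long products of the difference operators with steps $2$ and $2\tau$. Such an entire function is a polynomial: by induction both its differences are polynomials, so some derivative is entire and doubly periodic. The relation $G(u+\eta)=\varepsilon\kappa G(u)$ finishes the proof. ∎

**Lemma 7.** Let $(Q,P)$ be admissible with $W(Q,P)=\phi$, and let $t=V(Q,P)$. The solutions of (TQ) in $\mathcal E$ form the space $\mathbb CQ+\mathbb CP$ if $\varepsilon=1$, and $\mathbb CQ$ if $\varepsilon=-1$.

*Proof.* These functions are solutions by (3). Conversely, for a solution $f$, apply Lemma 6 to the identity
$$W(Q,P)\,f^+=W(f,P)\,Q^++(Q^-f^+-Q^+f^-)\,P^+.\qquad∎$$

For the odd periodic chain, $P$ lies in the opposite sector to $Q$. So Lemma 7 gives
$$\operatorname{Sol}_s(t_x)=x\ \text{ in Case I},\qquad \operatorname{Sol}_s(t_x)=x\cap U_s\ \text{ in Case II}.\tag{7}$$
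It also shows that $t_x$ determines $x$ within a sector. Except for the odd periodic chain, $t_x$ determines the sector as well.

**Lemma 8.** Let $t\in\Theta_\varepsilon$ and $0\ne Q\in\operatorname{Sol}_s(t)$. In Case II assume also (F). Then $t=t_x$ for some $x\in X_s(z)$.

For the homogeneous Case II chain with generic $\eta$, compare [JLMT]. The use of principal parts goes back to [PS].

*Proof.* By (3), it suffices to find an admissible pair $(Q,P)$ with $W(Q,P)\in\mathbb C^*\phi$.

In Case I, shifting (TQ) by $\tau$ shows that $\mathcal BQ$ solves it with coefficient $\varepsilon t$. Now use Lemmas 6 and 4.

In Case II we seek $P=QF$ with
$$F^+-F^-=\phi/(Q^-Q^+).\tag{8}$$
The right side is elliptic. Each orbit of translation by $\eta$ in $\mathbb C/\Lambda$ has more than $n$ points, so it contains a point $v$ with $Q(v)\ne0$. Define meromorphic germs of $F$ at the points $v+k\eta\in\mathbb C$, $k\in\mathbb Z$, by setting $F=0$ near $v$ and using (8).

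The germs $P=QF$ satisfy $W(Q,P)=\phi$. Since $Q$ satisfies (TQ), so do they. They are holomorphic at $v$ and $v\pm\eta$. The equations (TQ) at $u+h$ and $u-h$ give
$$\phi\,P^{[3]}=t^+P^+-\phi^{[2]}P^-,\qquad \phi^{[-2]}P^{[3]}=t_2P^--t^+P^{[-3]}.$$
The functions $\phi$ and $\phi^{[-2]}$ have no common zero. So if three consecutive germs of $P$ are holomorphic, the next one is too. The same argument works backwards. Hence the pole order of each germ of $F$ is at most the order of vanishing of $Q$.

On an infinite orbit, take the principal parts of all these germs. On an orbit with $m$ points, take those with $0\le k<m$. This is consistent, since the germs with $k=0$ and $k=m$ are both holomorphic. We obtain finitely many nonzero principal parts on $\mathbb C/\Lambda$.

Realize them by a global function $F$ that is a linear combination of translates of $\theta'/\theta$ and their derivatives. The difference of the two sides of (8) is then elliptic without poles, hence constant. Adding a multiple of $u$ to $F$ makes it zero.

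Now $P=QF$ is entire, and $F$ changes by constants under the shifts $1,\tau$. The increments of $u$ and $Q'/Q$ are $(1,\tau)$ and $(0,-\pi iN)$. So $F-\alpha u-\beta Q'/Q$ is elliptic for suitable $\alpha,\beta$. This means $P-\alpha uQ-\beta Q'\in U_s$. ∎

## 5. One eigenvalue in each sector

We use Baxter's product vectors [B]. In the twisted case they are closed up like the antiperiodic height configurations of [NT].

**Lemma 9.** For $z$ in a dense open set, some eigenvalue on $H_s$ equals $t_x$ with $x\in X_s(z)$.

*Proof.* The vector $\psi(u)=(\theta_3(u|2\tau),\theta_2(u|2\tau))^{\mathsf T}$ is even and nowhere zero. It satisfies $\psi(u+1)=\sigma^z\psi(u)$ and $\psi(u+\tau)=e(u)\sigma^x\psi(u)$. Let $\bar\psi(u)$ be the covector $\det(\psi(u),\cdot)$. For $c\in\mathbb C$ and $w\in\mathbb C^2$,
$$L(u)\,\psi(c-h)\otimes\psi(u+c)=\theta(u+h)\,\psi(c+h)\otimes\psi(u+c-\eta),\tag{9}$$
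$$(\bar\psi(c+h)\otimes1)\,L(u)\,w\otimes\psi(u+c)=\theta(u-h)\,\big(\bar\psi(c-h)w\big)\,\psi(u+c+\eta).\tag{10}$$
Indeed, by (1), both identities hold at $u=\pm h$. Under the shifts $1$ and $\tau$, both sides are multiplied by $-\sigma^z$ and $-e(u)^2e(u+c)\sigma^x$, acting in the last factor. So each component of the difference is a theta function of degree $3$ for $\mathbb Z+2\tau\mathbb Z$. It has the four zeros $\pm h,\ \tau\pm h$, and therefore vanishes.

Choose constants $c_j$ as follows.

- For $K=1$, take $c_j=0$.
- For $K=\sigma^z$ and $N$ odd, take $c_j=(-1)^{j-1}/2$.
- For $K=\sigma^z$ and $N$ even, take $c_1=\frac12-h$ and $c_j=(-1)^j(\frac12+h)$ for $j\ge2$.

In all cases
$$\psi(c_j+h)=\psi(c_{j+1}-h)\ \ (j<N),\qquad K\psi(c_N+h)=\psi(c_1-h),\qquad e^{-2\pi i\sum c_j}=\varepsilon^N.$$
Consequently $\bar\psi(c_1-h)K=\varepsilon\bar\psi(c_N+h)$.

Put $\Phi(u)=\bigotimes_j\psi(u-z_j+c_j)$. Compute the auxiliary trace in a basis $\psi(c_1-h),w$ with $\bar\psi(c_1-h)w=1$. Equation (9) gives the first diagonal term and (10) gives the second:
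$$T(u)\Phi(u)=\phi(u+h)\Phi(u-\eta)+\varepsilon\phi(u-h)\Phi(u+\eta).$$
Also $\mathcal A\Phi=\Gamma_z\Phi$ and $\mathcal B\Phi=e^{-\pi i\sum c_j}\Gamma_x\Phi$. So the projection $\Phi_s$ of $\Phi$ to $H_s$ has components in $U_s$. As $u$ and $z$ vary, the vectors $\Phi(u)$ span $H$. Hence $\Phi_s\not\equiv0$ for generic $z$.

Let $H'$ be the smallest subspace that is invariant under all $T(v)$ and contains all $\Phi_s(u)$. Choose a joint eigenvector $\ell\in(H')^*$, with eigenvalue $t$. Then $t$ is an eigenvalue on $H_s$. The function $Q=\ell(\Phi_s)$ lies in $\operatorname{Sol}_s(t)$. It is nonzero, since otherwise $\ker\ell$ would contradict the minimality of $H'$.

In Case II, (2) gives (F) for generic $z$. Now apply Lemma 8. ∎

## 6. Proof of Theorem 1

**Exchange operators.** Put
$$\check R_j(z)=\Pi_{j,j+1}R_{j,j+1}(z_j-z_{j+1})/\theta(\eta+z_j-z_{j+1}).$$
By the Yang–Baxter equation and unitarity, products of these define matrices $\check R_w(z)$, $w\in S_N$, with
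$$\check R_w(z)T(u;z)=T(u;wz)\check R_w(z),\qquad \check R_{vw}(z)=\check R_v(wz)\check R_w(z).\tag{11}$$
They commute with $\Gamma_x,\Gamma_z$ and are holomorphic and invertible near nonresonant points. Also $\check R_j=1$ when $z_j=z_{j+1}$.

**The spectrum depends only on $[\phi]$.** The map $z\mapsto[\phi]$ from $\{\sum z_j=0\}$ to $\mathbb P(\Theta_1)$ is surjective and open. Locally it is the quotient by the permutations of congruent zeros. Two points have the same image exactly when they differ by a permutation and by a vector in $\Lambda^N$ of sum zero.

By (1), such a translation conjugates $T/\phi$ by a product of Pauli matrices commuting with $\Gamma_x,\Gamma_z$. Permutations preserve characteristic polynomials, by (11) and continuity. So the spectrum of $T/\phi$ on $H_s$, with multiplicities, depends only on $[\phi]$.

**Every point gives an eigenvalue.** Choose $u_1,\dots,u_N$ so that evaluation at these points is injective on $\Theta_\varepsilon$. Let
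$$B=\{[\phi]:\phi(u_i)\ne0\text{ for all }i\},\qquad X^\circ=\pi^{-1}(B).$$
Any given $[\phi]$ lies in such a set $B$. Put
$$Y_i=T(u_i)/\phi(u_i)\big|_{H_s},\qquad y_i(x)=V(Q,P)(u_i)/W(Q,P)(u_i).$$
The $y_i$ are regular functions on $X^\circ$. For $r\in\mathbb C^N$, the polynomial $\chi_r(\lambda;[\phi])=\det(\lambda-r\cdot Y)$ depends holomorphically on $[\phi]\in B$.

Let $A$ be the set of $x\in X^\circ$ for which $t_x$ is an eigenvalue on $H_s$ of the chain over $\pi(x)$. It is analytic, being defined by
$$\chi_r\big(r\cdot y(x);\pi(x)\big)=0\quad\text{for all }r.$$
By Lemma 9, $\pi(A)$ contains a nonempty open set, so $\dim A=N-1$. Since $X^\circ$ is irreducible of that dimension, $A=X^\circ$.

**Counting.** A generic fibre of $\pi$ has $\dim H_s$ points, by Proposition 5. They give distinct eigenvalues, by Lemma 7, and so they exhaust the spectrum. Therefore
$$\chi_r(\lambda;[\phi])=\prod_{x\in\pi^{-1}[\phi]}\big(\lambda-r\cdot y(x)\big)^{m_x}$$
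for generic $[\phi]$. Both sides are continuous on $B$, so the identity holds on all of $B$. As $r$ is arbitrary, Theorem 1 follows. ∎

## 7. Proof of Theorem 2

Part (a) follows from Theorem 1, (3) and Lemma 8. In (b), injectivity and disjointness follow from Lemma 7, and the bound on $m_x$ from Proposition 5. For the odd periodic chain, $\Gamma_x$ commutes with $T$ and exchanges the two sectors. By (7), it remains in (b) to show that the eigenspaces have dimension $1$ or $2$ as stated.

Fix a nonresonant $z^0$. Using (11), we may assume that equal coordinates are adjacent. Let $(O,\mathfrak m)$ be the analytic local ring of $B$ at the corresponding point $[\phi]$. Let
$$S=\prod_{x\in X_s(z^0)}S_x,\qquad S_x=\mathcal O_{X_s,x}.$$
This is a finite $O$-algebra.

**Step 1: the $y_i$ generate $S$ over $O$.** Regard (TQ) as a finite linear system for an unknown in $U_s$ (Case I) or in $\widehat U$ (Case II). Its coefficients are linear in $(\phi,t)$. At $(\phi,t_x)$ its kernel is exactly $x$, by Lemma 7.

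Keep a maximal set of equations that are independent at this point. Their kernel defines a holomorphic map from a neighbourhood of $(\pi(x),y(x))$ in $B\times\mathbb C^N$ to the Grassmannian. It sends $(\pi(x'),y(x'))$ to $x'$ for all $x'$ near $x$. Hence $(\pi,y)$ is an embedding near $x$.

It also separates the points of the fibre. So $y$ embeds the finite scheme $\operatorname{Spec}(S/\mathfrak mS)$ in $\mathbb C^N$. Nakayama's lemma gives the claim.

**Step 2: the operators descend to $O$.** Let $\Sigma\subset S_N$ be the stabilizer of $z^0$, and put $g(z)=\sum_{w\in\Sigma}\check R_w(z)$. Then $g(z^0)=|\Sigma|\cdot1$, and (11) gives $g(wz)\check R_w(z)=g(z)$ for $w\in\Sigma$. Therefore $\widetilde Y_i=gY_ig^{-1}$ is $\Sigma$-invariant, and its entries belong to $O$.

The matrices $L$ and $K$ are symmetric, so $T^{\mathsf T}$ is the transfer matrix with its $L$-factors in reverse order. Apply (11) with the longest permutation, and conjugate by $g$. This gives a holomorphic invertible matrix $J(z)$ preserving $H_s$ with
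$$J\widetilde Y_i=\widetilde Y_i^{\mathsf T}J.\tag{12}$$
Here the transpose refers to the standard bilinear form, which is nondegenerate on each sector. Replacing $J(z)$ by $\sum_{w\in\Sigma}J(wz)$ preserves (12) and invertibility at $z^0$. So we may take $J$ with entries in $O$.

**Step 3: a self-dual module.** Let $M=O\otimes H_s$. At generic nearby points, the $\widetilde Y_i$ are simultaneously diagonalizable with the distinct joint eigenvalues $y(x')$. So every polynomial relation over $O$ among the $y_i$ also holds among the $\widetilde Y_i$. By Step 1, $M$ is an $S$-module, and $M=\bigoplus_xM_x$.

Each $M_x$ is free over $O$. It is therefore a maximal Cohen–Macaulay $S_x$-module. It has rank one, because the generic spectrum is simple. By (12),
$$M_x\cong\operatorname{Hom}_O(M_x,O)\quad\text{as }S_x\text{-modules}.\tag{13}$$

At $z^0$, the minimal number of generators of $M_x$ is
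$$\dim H_s\Big/\sum_i\big(Y_i-y_i(x)\big)H_s.$$
This is the dimension of the joint eigenspace of the transposed operators. By (12), it is also the dimension of the eigenspace of $t_x$.

**Step 4: nonexceptional points.** Here $S_x$ is regular. By the Auslander–Buchsbaum formula, $M_x$ is free, so $M_x\cong S_x$. The eigenspace is thus a line.

If no point of the fibre is exceptional, then $H_s=M/\mathfrak mM\cong S/\mathfrak mS$. With Step 1, this identifies $\mathfrak B_s$ with $S/\mathfrak mS$ in its regular representation. The lines $\mathbb CQ\subset U_s$ form a line bundle on the nonexceptional locus, and this bundle is trivial on the finite fibre. A generator is an element $\mathbf Q\in U_s\otimes\mathfrak B_s$. It satisfies (TQ) by (3), and its eigenvalues are nonzero functions. This proves (c).

**Step 5: exceptional points.** We use the local model of Proposition 5. The ring $S_x$ is normal and Cohen–Macaulay, with canonical module $\omega=\operatorname{Hom}_O(S_x,O)$. The module $M_x$ is reflexive and is a line bundle on the smooth locus. By (13), $M_x\cong\operatorname{Hom}_{S_x}(M_x,\omega)$. So on the smooth locus its square is the canonical bundle.

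Let $\mathcal L$ be the reflexive hull of $\nu^*M_x$. It is a line bundle near $C$ on the manifold $\widehat X$. The locus $\alpha=\beta=0$ contracted by $\nu$ has codimension two. Hence $\mathcal L^2$ is the canonical bundle of $\widehat X$ near $C$, and $M_x=(\nu_*\mathcal L)_x$.

The normal bundle of $C$ is $\mathcal O(-2)^{\oplus2}$ plus a trivial bundle. So the canonical bundle has degree $-2+4=2$ on $C$, and $\deg\mathcal L|_C=1$.

We have $R^1\nu_*\mathcal O=0$, because $H^1(\mathbb P^1,\mathcal O(2j))=0$ for all $j\ge0$. By the exponential sequence, the germ of a line bundle along $C$ is determined by its degree on $C$. So $\mathcal L$ is the pullback of $\mathcal O_{\mathbb P^1}(1)$.

It follows that $M_x$ is the module of functions of weight one under (6). Every monomial of weight one is $\xi_1$ or $\xi_2$ times an invariant, and neither generator can be omitted. The eigenspace therefore has dimension $2$. This completes (b).

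**Step 6: proof of (d).** Condition (F) consists of $N$ quadratic equations on the $N$-dimensional space $\Theta_\varepsilon$, namely the vanishing of jets at the zeros of $\phi$. A solution at infinity would be a function $t\ne0$ with $t^+t^-/\phi$ entire.

By nonresonance, the divisor of such a $t$ would be $\sum_j(z_j+\delta_jh)$ for some signs $\delta_j$. The zeros of $t$ sum to $\omega_K/2$ modulo $\Lambda$, so $(\sum\delta_j)\eta\in\omega_K+2\Lambda$. If $\sum\delta_j\neq0$, this contradicts (H). If $\sum\delta_j=0$, it forces Case II. Thus there is no solution at infinity, and by Bézout's theorem (F) defines a scheme of length $2^N$.

In Case I the map $\pi$ is finite and flat. By Step 1 and (3), the fibre of each sector is a closed subscheme of this scheme, of length $2^{N-1}$. For a twisted chain the two fibres are disjoint, so they fill it.

For an odd periodic chain, use one fibre and its image under $t\mapsto-t$. These are disjoint too. Indeed, if $f\in\mathcal E$ solves (TQ) with coefficient $-t_x$, Lemma 6 gives
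$$Q^-f^++Q^+f^-=0=P^-f^++P^+f^-.$$
Since $W(Q,P)\neq0$, this forces $f=0$. ∎

**Remark.** Exceptional points do occur at nonresonant $z$. For $N=4$ and $K=1$, the space $U_s$ is itself an exceptional plane. The ratio $f$ of two basis elements is elliptic of degree two. So the four solutions of $f(u+h)=f(u-h)$, which are the zeros of the Wronskian, differ by half-periods. By (H) they are nonresonant. Geometric simplicity therefore fails for some inhomogeneous even periodic chains.

## 8. Proof of Corollary 3

For $\tau\in i\mathbb R_{>0}$, the formula for $L$ gives $L(u)^\dagger=L(\bar u)$ if $\eta$ is real, and $L(u)^\dagger=-L(-\bar u)$ if $\eta$ is imaginary. It also gives the crossing relation $L(u)^{\mathsf T_0}=-\sigma_0^yL(-u)\sigma_0^y$.

For each of the four twists, $K^\dagger=K$ and $\sigma^yK^{\mathsf T}\sigma^y=\pm K$. Take the adjoint of $T(u)$ at $z=0$ and transpose inside the auxiliary trace. This yields
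$$T(u)^\dagger=\pm T(-\bar u)\quad(\eta\in\mathbb R),\qquad T(u)^\dagger=\pm T(\bar u)\quad(\eta\in i\mathbb R).$$
The $T(u)$ are thus commuting normal operators, so they are simultaneously diagonalizable. Diagonalizability survives the reduction of $\sigma^x,\sigma^y$ to $\sigma^z$ in §2.

By Theorems 1 and 2(b), each $m_x$ now equals the dimension of the eigenspace of $t_x$. An exceptional point would have both $m_x=2$ and $m_x\ge4$. So there is none, and every $m_x$ equals $1$. The statement about different sectors in Theorem 2(b) completes the proof. ∎

## References

[B] R. J. Baxter, *Eight-vertex model in lattice statistics and one-dimensional anisotropic Heisenberg chain I*, Ann. Phys. 76 (1973) 1–24; *Exactly Solved Models in Statistical Mechanics*, Academic Press, 1982, Ch. 10.

[BM] V. V. Bazhanov, V. V. Mangazeev, *Analytic theory of the eight-vertex model*, arXiv:hep-th/0609153.

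[CCYSW] J. Cao, S. Cui, W.-L. Yang, K. Shi, Y. Wang, *Spin-1/2 XYZ model revisit: general solutions via off-diagonal Bethe ansatz*, Nucl. Phys. B 886 (2014) 185–201.

[CLV] D. Chernyak, S. Leurent, D. Volin, *Completeness of Wronskian Bethe equations for rational gl(m|n) spin chains*, Commun. Math. Phys. 391 (2022) 969–1045.

[FM] K. Fabricius, B. M. McCoy, *New developments in the eight vertex model II. Chains of odd length*, arXiv:cond-mat/0410113.

[JLMT] Y. Jiang, Y.-C. Liu, Y. Miao, Z.-X. Tan, *Complete spectrum of the XYZ spin chain from a Q-system*, arXiv:2612.10846.

[LNT] D. Levy-Bencheton, G. Niccoli, V. Terras, *Antiperiodic dynamical 6-vertex model by separation of variables II*, arXiv:1507.03404.

[MTV] E. Mukhin, V. Tarasov, A. Varchenko, *Bethe algebra of homogeneous XXX Heisenberg model has simple spectrum*, Commun. Math. Phys. 288 (2009) 1–42; *Spaces of quasi-exponentials and representations of the Yangian Y(gl_N)*, Transform. Groups 19 (2014) 861–885.

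[NT] G. Niccoli, V. Terras, *The 8-vertex model with quasi-periodic boundary conditions*, J. Phys. A 49 (2016) 044001, arXiv:1508.03230.

[PS] G. P. Pronko, Yu. G. Stroganov, *Bethe equations "on the wrong side of the equator"*, J. Phys. A 32 (1999) 2333–2340.

[Z] X. Zhang, *Hypotheses regarding Baxter's T–Q relation for the periodic XYZ chain*, arXiv:2404.12615.
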